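\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[A short proof of Agmon estimates on graphs]{A short proof of the Agmon estimates for Schr\"odinger operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Rellich inequality and the Agmon estimates of Keller and Pogorzelski. The weight is localized by taking its minimum with a cut-off function instead of multiplying by one. The graph need not be locally finite and the weight need not be bounded.
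\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Agmon's method \cite{Ag82} turns a Hardy inequality near infinity into decay of solutions. Keller and Pogorzelski \cite{KP21} carried it over to infinite weighted graphs. Their main results are a Rellich inequality and two Agmon estimates derived from it, \cite[Theorems~3.1--3.3]{KP21}. In this note we obtain all three from one short argument.\smallskip

For finitely supported functions on graphs, the passage from Hardy to Rellich inequalities is due to Keller, Pinchover and Pogorzelski \cite{KPP21}. For local Dirichlet forms it was carried out by Robinson \cite{Ro18}. Other discrete Agmon estimates concern difference operators on lattices \cite{KR08}, finite matrices \cite{FMT21} and pointwise bounds \cite{St23}. We know of no proof of the theorems of \cite{KP21} besides the original one.\smallskip

We first state the result for a locally finite combinatorial graph on a set $X$. Let
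\[
\cH u(x)=\sum_{y\sim x}(u(x)-u(y))+q(x)u(x),\qquad
|\nabla u|^2(x)=\frac12\sum_{y\sim x}(u(x)-u(y))^2 .
\]
A function $u$ is \emph{approximable} if $\sum_X u^2|\nabla\ph_n|^2\to0$ for some finitely supported $\ph_n\ge0$ which tend to $1$ pointwise.

\begin{theorem}
Let $w,g\ge0$ and $0<\gamma<1$. Suppose that $\langle \cH\ph,\ph\rangle\ge\langle w\ph,\ph\rangle$ for all finitely supported $\ph$ which vanish on a given finite set, and that the eikonal inequality $|\nabla g^{1/2}|^2\le\gamma gw$ holds. Then every approximable $u$ with $\cH u=0$ outside of a finite set belongs to $\ell^2(X,gw)$.
\end{theorem}

One would like to insert $g^{1/2}u$ into the Hardy inequality. The difficulty is that this function is not finitely supported. In \cite{KP21}, as in \cite{Ro18}, a bounded version of the weight is \emph{multiplied} by $\ph_n$. The product rule creates a mixed term, so three successive limits are needed: in the cut-off, in a parameter from Young's inequality and in the bound on the weight. Functions in the operator domain are treated in \cite{KP21} by a multiplier lemma and a second Caccioppoli inequality. The exceptional finite set is treated by perturbing the potential if the graph is locally finite, and by a different argument otherwise.

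We replace the product by the \emph{minimum}
\[
\psi_n=g^{1/2}\wedge M_n\ph_n,\qquad\text{where $M_n\to\infty$ slowly.}
\]
A comparison of two cases on a single edge shows that $\psi_n$ inherits the eikonal inequality, in summed form and with the same $\gamma$, up to an error which tends to zero. There is no mixed term, and only one limit is taken. Since no bound on $g$ enters, the sequences of weights in \cite{KP21} can be replaced by their limits at the outset. The operator domain becomes a special case of approximability, and the exceptional set contributes only an additive constant.\smallskip

The scheme of testing the equation with $\psi^2u$ and absorbing the gradient term is Agmon's. Minima with multiples of cut-off functions are familiar from the theory of recurrent graphs, for which see \cite{KLW21}. For local forms, the fact that a bounded regularization of the weight keeps the eikonal inequality is used in \cite[Section~2]{Ro18}. Our contribution is Lemma~\ref{l:min}, which does the regularization and the localization at once, and the proof built on it. No result of \cite{KP21} is assumed.\smallskip

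Section~\ref{s:setup} contains the setting and two elementary inequalities, and Section~\ref{s:approx} deals with approximable functions. The main theorems are proven in Section~\ref{s:main}. In Section~\ref{s:appl}, which is not needed for these proofs, we recover the two special cases stated in the introduction of \cite{KP21}.

\section{Set up and two tools}\label{s:setup}

\subsection{Graphs, forms and operators}
Let $X$ be a countably infinite set and $m:X\to(0,\infty)$. Let $b:X\times X\to[0,\infty)$ be symmetric with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$ for all $x$. We write $x\sim y$ if $b(x,y)>0$. The real functions on $X$ form the space $C(X)$, and those with finite support in $Y\subseteq X$ form $C_c(Y)$. We abbreviate $\sum_Yf=\sum_{x\in Y}f(x)$ and use $0\cdot\infty=0$.

Fix a potential $q\in C(X)$. For $f\in C(X)$ and $\ph\in C_c(X)$ put
\[
|\nabla f|^2(x)=\frac1{2m(x)}\sum_{y\in X}b(x,y)(f(x)-f(y))^2,\qquad
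h(\ph)=\sum_X(|\nabla\ph|^2+q\ph^2)m .
\]
The \emph{Hardy inequality} $h\ge w$ on $C_c(Y)$ means that $h(\ph)\ge\sum_X\ph^2wm$ for all $\ph\in C_c(Y)$. On the space $\cF$ of all $u$ with $\sum_yb(x,y)|u(y)|<\infty$ for every $x$, we define
\[
\cH u(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)(u(x)-u(y))+q(x)u(x).
\]

Whenever we speak of $D(h)$ or $H$, the form $h$ is understood to be bounded below and closable in $\ell^2(X,m)$. Then $D(h)$ is the domain of its closure and $H$ is the associated self-adjoint operator. Let $h_+$ be the form with potential $q_+$. Following \cite{KP21}, we write $q\in V$ if $q_-\le(1-\eps)h_++C$ on $C_c(X)$ for some $\eps,C>0$. This implies
\begin{equation}\label{e:V}
\eps\sum_X|\nabla\ph|^2m\le h(\ph)+C\sum_X\ph^2m,\qquad\ph\in C_c(X).
\end{equation}

\subsection{The ground state representation}
For $u,\psi\in C(X)$ let
\[
E_u(\psi)=\frac12\sum_{x,y\in X}b(x,y)|u(x)u(y)|(\psi(x)-\psi(y))^2 .
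\]
From $2|u(x)u(y)|\le u(x)^2+u(y)^2$ and the symmetry of $b$ we get
\begin{equation}\label{e:AM}
E_u(\psi)\le\sum_Xu^2|\nabla\psi|^2m .
\end{equation}
The first tool is standard, see \cite{FS08}, \cite[Proposition~4.8]{KPP20} or \cite[Lemma~2.1]{KPP21}.

\begin{lemma}\label{l:gs}
For $u\in\cF$ and $\psi\in C_c(X)$,
\[
h(\psi u)\le\sum_X\psi^2u(\cH u)m+E_u(\psi).
\]
\end{lemma}

\begin{proof}
Multiply the identity
\begin{align*}
\big((\psi u)(x)-(\psi u)(y)\big)^2
&=(u(x)-u(y))\big((\psi^2u)(x)-(\psi^2u)(y)\big)\\
&\quad+u(x)u(y)(\psi(x)-\psi(y))^2
\end{align*}
by $b(x,y)/2$ and sum over $x,y$. All sums converge absolutely since $u\in\cF$ and $\psi\in C_c(X)$. By symmetry, the first term on the right contributes $\sum_X\psi^2u(\cH u-qu)m$. The second contributes at most $E_u(\psi)$.
\end{proof}

\subsection{The energy of a minimum}
The second tool is the key to the proof.

\begin{lemma}\label{l:min}
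Let $u,p,\eta\in C(X)$ with $p,\eta\ge0$. Put $\theta=1$ where $p\le\eta$ and $\theta=\eta/p$ elsewhere, so that $0\le\theta\le1$ and $p\wedge\eta=\theta p$. Then
\[
E_u(p\wedge\eta)\le E_u(\eta)+\sum_X\theta^2u^2|\nabla p|^2m .
\]
\end{lemma}

\begin{proof}
Let $\psi=p\wedge\eta$. We claim that for all $x,y\in X$
\[
(\psi(x)-\psi(y))^2\le(\eta(x)-\eta(y))^2+\theta(x)\theta(y)(p(x)-p(y))^2 .
\]
By symmetry we may assume $\psi(x)\ge\psi(y)$. If $\psi(y)=\eta(y)$, then
\[
0\le\psi(x)-\psi(y)\le\eta(x)-\eta(y).
\]
Otherwise $\psi(y)=p(y)$ and $\theta(y)=1\ge\theta(x)$, and hence
\[
0\le\psi(x)-\psi(y)=\theta(x)p(x)-p(y)\le\theta(x)(p(x)-p(y)).
\]
Squaring gives the claim in both cases. Summation yields $E_u(\psi)\le E_u(\eta)+E_{\theta u}(p)$, and we apply \eqref{e:AM} to the last term.
\end{proof}

\section{Approximable functions}\label{s:approx}

\begin{defi}
A function $u\in C(X)$ is \emph{approximable} if there are $0\le\ph_n\in C_c(X)$ with $\ph_n\to1$ pointwise and $\sum_Xu^2|\nabla\ph_n|^2m\to0$.
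\end{defi}

The definition in \cite{KP21} also asks for $u\in\cF$ and for $(\ph_n)$ to be increasing. Thus, all functions admitted there are admitted here.

\begin{lemma}\label{l:sq}
If $u$ is approximable, then $\sum_yb(x,y)u(y)^2<\infty$ for all $x\in X$. In particular, $u\in\cF$.
\end{lemma}

\begin{proof}
For large $n$ we have $\ph_n(x)>0$ and
\[
\ph_n(x)^2\sum_{y:\,\ph_n(y)=0}b(x,y)u(y)^2\le2\sum_Xu^2|\nabla\ph_n|^2m<\infty .
\]
Only finitely many $y$ are omitted. The Cauchy-Schwarz inequality then gives $u\in\cF$.
\end{proof}

The next statement spares us a separate treatment of the operator domain. Its first part is close to \cite[Lemma~2.6]{KP21}, which is not used for this purpose there.

\begin{pro}\label{p:dom}
Let $q\in V$. Then every $u\in D(h)$ is approximable, and $Hu=\cH u$ for $u\in D(H)$.
\end{pro}

\begin{proof}
Write $\delta f(x,y)=f(x)-f(y)$ and let $\|\cdot\|$ be the norm of $\ell^2(X\times X,b/2)$. Choose $u_n\in C_c(X)$ converging to $u$ in the form norm, and hence pointwise. By \eqref{e:V}, the sequence $(\delta u_n)$ is Cauchy for $\|\cdot\|$. So $\|\delta u\|<\infty$ and $\|\delta(u-u_n)\|\to0$.

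Take finite sets $X_n\nearrow X$. Put $\ph_n=1\wedge|u_n/u|$ where $u\ne0$, and $\ph_n=1_{X_n}$ where $u=0$. Then $\ph_n\in C_c(X)$, $0\le\ph_n\le1$, $\ph_n\to1$ and $\ph_n|u|=|u|\wedge|u_n|$. At each pair $(x,y)$,
\[
e_n:=|u(x)|\,|\delta\ph_n|
=\big|\delta(|u|\wedge|u_n|)-\ph_n(y)\,\delta|u|\big|
\le2|\delta u|+|\delta(u-u_n)| ,
\]
because $|\delta(|u|\wedge|u_n|)|\le|\delta u|\vee|\delta u_n|$. As $e_n\to0$ pointwise, dominated convergence gives
\[
\Big(\sum_Xu^2|\nabla\ph_n|^2m\Big)^{1/2}=\|e_n\|
\le\big\|e_n\wedge2|\delta u|\big\|+\|\delta(u-u_n)\|\to0 .
\]
For $u\in D(H)$, let $n\to\infty$ in $h(u_n,1_x)=m(x)\cH u_n(x)$. The left side tends to $m(x)Hu(x)$. The right side tends to $m(x)\cH u(x)$ by the Cauchy-Schwarz inequality.
\end{proof}

\section{The Rellich inequality and the Agmon estimate}\label{s:main}

Below, $f^2gw^{-1}$ is read as $0$ where $fg=0$, and as $\infty$ where $w=0\neq fg$. We consider functions with $u\,\cH u\le|uf|$. This covers both solutions, $\cH u=f$, and positive subsolutions, $u\ge0$ and $\cH u\le f$.

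\begin{thm}[Rellich inequality outside of a finite set]\label{t:rellich}
Let $K\subseteq X$ be finite, $Y=X\setminus K$ and $0<\gamma<1$. Let $w,g:X\to[0,\infty)$ satisfy
\[
h\ge w\ \text{ on }C_c(Y),\qquad
|\nabla g^{1/2}|^2\le\gamma gw\ \text{ on }Y,\qquad
|\nabla g^{1/2}|<\infty\ \text{ on }K .
\]
Suppose that
\begin{itemize}
\item[(a)] $u$ is approximable, or
\item[(b)] $u\in D(h)$ and $q\in V$,
\end{itemize}
and that $u\,\cH u\le|uf|$ on $Y$ for some $f\in C(X)$. Then
\begin{equation}\label{e:rellich}
(1-\gamma)^2\sum_Yu^2gwm\le\sum_Yf^2gw^{-1}m+2C_K
\end{equation}
with a finite constant $C_K$, depending on $u$ and $g$, which is zero if $K=\emptyset$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:dom}, we only have to consider (a). Let $p=g^{1/2}$ and
\[
B=2\sum_{x\in K}\sum_{y\in Y}b(x,y)|pu|(x)\,|pu|(y),\qquad
C_K=B+\sum_Ku^2|\nabla p|^2m .
\]
For $x\in K$, we have $\sum_yb(x,y)p(y)^2<\infty$ since $|\nabla p|(x)<\infty$. Lemma~\ref{l:sq} and the Cauchy-Schwarz inequality now show that $C_K$ is finite.

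\smallskip
\emph{Step 1: Testing.} Let $\psi\in C_c(X)$ with $0\le\psi\le p$. For $x\in K$ and $y\in Y$ we have $\psi(y)^2\le(\psi(x)-\psi(y))^2+2p(x)p(y)$. Therefore, $E_u(1_Y\psi)\le E_u(\psi)+B$. The Hardy inequality and Lemma~\ref{l:gs} give
\begin{equation}\label{e:test}
\sum_Y\psi^2u^2wm\le h(1_Y\psi u)\le\sum_Y\psi^2|uf|m+E_u(\psi)+B .
\end{equation}

\emph{Step 2: The minimum.} Let $(\ph_n)$ be as in the definition of approximability. By \eqref{e:AM}, we have $E_u(\ph_n)\to0$. Choose $0<M_n\to\infty$ so slowly that $\eta_n=M_n\ph_n$ still satisfies $E_u(\eta_n)\to0$. Then
\[
\psi_n=p\wedge\eta_n=\theta_np
\]
lies in $C_c(X)$ and tends to $p$ pointwise. In particular, $S_n=\sum_Y\psi_n^2u^2wm$ is finite. The eikonal inequality gives $\theta_n^2|\nabla p|^2\le\gamma\psi_n^2w$ on $Y$. So, by Lemma~\ref{l:min},
\[
E_u(\psi_n)\le E_u(\eta_n)+\gamma S_n+\sum_Ku^2|\nabla p|^2m .
\]
Inserting this into \eqref{e:test}, we obtain
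\begin{equation}\label{e:abs}
(1-\gamma)S_n\le\sum_Y\psi_n^2|uf|m+E_u(\eta_n)+C_K .
\end{equation}

\emph{Step 3: The limit.} Multiply \eqref{e:abs} by $2(1-\gamma)$ and use
\[
2(1-\gamma)\psi_n^2|uf|\le(1-\gamma)^2\psi_n^2u^2w+f^2gw^{-1}.
\]
This leaves
\[
(1-\gamma)^2S_n\le\sum_Yf^2gw^{-1}m+2E_u(\eta_n)+2C_K ,
\]
and Fatou's lemma yields \eqref{e:rellich}.
\end{proof}

For $K=\emptyset$ this is \cite[Theorem~3.1]{KP21}, with the same constant and without the assumption that $g$ is bounded. We turn to the Agmon estimate in the formulation of \cite{KP21}.

\begin{thm}[Agmon estimate]\label{t:agmon}
Let $K\subseteq X$ be finite and $0<\gamma<1$. Let $w_N\ge0$ satisfy $h\ge w_N$ on $C_c(X\setminus K)$, and let $w=\liminf_Nw_N$ be real valued. Let $g_N\ge0$ converge pointwise to $g\in C(X)$, and assume
\[
|\nabla g_N^{1/2}|^2\le\gamma g_Nw_N\qquad\text{for all large }N .
\]
Let $u$ be a solution or a positive subsolution of $\cH u=f$ such that
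\begin{itemize}
\item[(a)] $u$ is approximable, or
\item[(b)] $u\in D(h)$ and $q\in V$.
\end{itemize}
If $f\in C_c(X)$, or if $\sum_Xf^2gw^{-1}m<\infty$, then $u\in\ell^2(X,gwm)$.
\end{thm}

\begin{proof}
By Fatou's lemma, $h\ge w$ on $C_c(X\setminus K)$ and
\[
|\nabla g^{1/2}|^2\le\liminf_{N\to\infty}|\nabla g_N^{1/2}|^2\le\gamma gw\qquad\text{on }X .
\]
If $f\in C_c(X)$, enlarge $K$ so that it contains the support of $f$. In either case Theorem~\ref{t:rellich} applies and the right side of \eqref{e:rellich} is finite.
\end{proof}

\begin{rem}
Since $D(H)\subseteq D(h)$, Theorem~\ref{t:agmon} contains both \cite[Theorem~3.2]{KP21} and \cite[Theorem~3.3]{KP21}. The following hypotheses of these theorems have not been used: local finiteness, monotonicity of $(g_N)$, the inequalities $w_N\ge w$ and $w>0$, and the inclusion $\cH C_c(K)\subseteq\ell^2(X,gw^{-1}m)$.

We ask $w$ to be real valued only to give a meaning to the conclusion. Outside of $K$ this is automatic, as $w_N(x)m(x)\le h(1_x)$. If the graph is locally finite and $w$ is infinite somewhere on $K$, then $|\nabla g^{1/2}|$ is still finite, and the proof gives $\sum_{X\setminus K}u^2gwm<\infty$.
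\end{rem}

\section{Applications}\label{s:appl}

The applications in \cite[Section~4]{KP21} are deduced there from the Agmon estimate, except for \cite[Theorem~4.3]{KP21}, which has a proof of its own. We treat this theorem and the decay below the essential spectrum.

Fix $o\in X$ and an \emph{intrinsic metric} $d$, that is, a pseudo-metric with $\sum_yb(x,y)d(x,y)^2\le m(x)$ for all $x$. For $\al>0$ let $c(\al)=\al^2(1+e^\al)/16$. The following computation is essentially \cite[Lemma~4.2]{KP21}.

\begin{lemma}\label{l:exp}
Let $\tau,v\in C(X)$ with $v\ge0$ and $|\tau(x)-\tau(y)|\le1\wedge\big(v(x)^{1/2}d(x,y)\big)$ for $x\sim y$. Then $|\nabla e^{\al\tau/2}|^2\le c(\al)e^{\al\tau}v$.
\end{lemma}

\begin{proof}
Convexity gives $|e^t-1|\le|t|(1+e^t)/2$. Hence $(e^t-1)^2\le t^2(1+e^\al)/2$ for $|t|\le\al/2$. Take $t=\al(\tau(y)-\tau(x))/2$, multiply by $e^{\al\tau(x)}b(x,y)/(2m(x))$ and sum over $y$.
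\end{proof}

\subsection{Eigenfunctions below the essential spectrum}
Let $\lm_0^{\mathrm{ess}}(H)$ be the bottom of the essential spectrum of $H$.

\begin{thm}\label{t:ess}
Suppose $d(x,y)\le1$ for $x\sim y$. Let $u$ be approximable with $\cH u=\lm u$, and let $c(\al)<\lm_0^{\mathrm{ess}}(H)-\lm$. Then $u\in\ell^2(X,e^{\al d(o,\cdot)}m)$.
\end{thm}

\begin{proof}
Choose $a,\mu$ with $c(\al)<a$ and $\lm+a<\mu<\lm_0^{\mathrm{ess}}(H)$. We recall Persson's argument \cite{Pe60} that $h-\lm\ge a$ on $C_c(X\setminus K)$ for some finite $K$. If not, there are normalized $\ph_n\in C_c(X)$ with disjoint supports and $h(\ph_n)<\lm+a$. They tend to zero weakly, and the spectral projection of $H$ for $(-\infty,\mu]$ has finite rank. Hence $\liminf_nh(\ph_n)\ge\mu$, a contradiction.

By Lemma~\ref{l:exp} with $v=1$, the function $g=e^{\al d(o,\cdot)}$ satisfies the eikonal inequality with $w=a$ and $\gamma=c(\al)/a$. Apply Theorem~\ref{t:rellich} with the potential $q-\lm$ and $f=0$.
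\end{proof}

On a connected combinatorial graph with degree at most $D$ and $m=1$, we take for $d$ the graph distance divided by $\sqrt D$. Let $B_n$ be the ball of graph radius $n$ about $o$. Then
\[
\sum_Xu^2|\nabla1_{B_n}|^2\le\frac D2\sum_{B_{n+1}\setminus B_{n-1}}u^2 .
\]
So $u$ is approximable if the right side tends to zero, and we obtain \cite[Theorem~1]{KP21}.

\subsection{Growth in the Agmon metric}
Let the graph be connected and locally finite. Given $w\ge0$, assign to an edge $x\sim y$ the length $1\wedge\big((w(x)\wedge w(y))^{1/2}d(x,y)\big)$. Let $\rho$ be the distance to $o$ in the resulting path pseudo-metric, the \emph{Agmon metric}.

\begin{thm}\label{t:growth}
Let $K$ be finite, $Y=X\setminus K$ and $h\ge w$ on $C_c(Y)$. Assume that all sets $\{\rho\le r\}$ are finite and that $\gamma=c(\al)<1$. If $u\in\ell^2(X,e^{-\al\rho}wm)$ satisfies $u\,\cH u\le|uf|$ on $Y$, then \eqref{e:rellich} holds for $g=e^{\al\rho}$, with a finite constant $C_K$ which is zero if $K=\emptyset$.
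\end{thm}

\begin{proof}
Step 1 of the proof of Theorem~\ref{t:rellich} needs only $u\in\cF$ and $B<\infty$, and both hold by local finiteness. As in \cite{Ag82,KP21}, let $p_n=e^{\al(\rho\wedge(2n-\rho))/2}\le g^{1/2}$. Lemma~\ref{l:exp} gives $|\nabla p_n|^2\le\gamma p_n^2w$. Since $p_n\le e^{\al n}e^{-\al\rho/2}$, the sum $S_n=\sum_Yp_n^2u^2wm$ is finite and $(p_n-\eps)_+\in C_c(X)$ for $\eps>0$. By \eqref{e:AM},
\[
E_u\big((p_n-\eps)_+\big)\le E_u(p_n)\le\gamma S_n+\gamma\sum_Ku^2gwm .
\]
Insert $\psi=(p_n-\eps)_+$ into \eqref{e:test} and let $\eps\searrow0$. With $C_K=B+\gamma\sum_Ku^2gwm$, monotone convergence gives
\[
(1-\gamma)S_n\le\sum_Yp_n^2|uf|m+C_K .
\]
As $p_n\to g^{1/2}$ pointwise, Step 3 finishes the proof.
\end{proof}

On a connected locally finite graph, a complete path metric has finite balls \cite[Theorem~A.1]{HKMW13}. Moreover, $c(\al)\le\al^2e^\al/8$. Thus, the potential $q-\lm$, the choice $f=0$ and the rescaled graph distance above yield \cite[Theorem~2]{KP21}. The case $K=\emptyset$ yields \cite[Theorem~4.3]{KP21} with the weight $e^{\al\rho}$. This is the weight which the proof in \cite{KP21} produces, although the inequality displayed in that theorem reads $e^{2\al\rho}$.

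\end{document}
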